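\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\renewcommand{\O}{\mathcal O}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\Id}{\mathrm{Id}}
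\newcommand{\xra}{\xrightarrow}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{On orbifold equivalence of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two varieties are orbifold equivalent if their derived categories are related by a functor with the formal properties of the forgetful functor $\CC^G\to\CC$: its left and right adjoints coincide, and both compositions of a unit with a counit are non-zero scalars. We determine two classes of this relation in every dimension. The class of $\PP^n$ consists exactly of the weak Fano $n$-folds defined over~$\Qb$. The class of the Fermat hypersurface of degree $n+3$ consists exactly of the smooth minimal $n$-folds of general type defined over~$\Qb$. The functors come from algebraic cycles, which we produce using the $K$-theory of a singular projective variety.
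\end{abstract}

\maketitle

\section{Introduction}

The category $\CC^G$ of equivariant objects plays the role of the quotient of a category $\CC$ by a finite group $G$. Elagin showed that, in contrast with quotients of spaces, this operation can be undone by an operation of the same kind: if $G$ is abelian and $\CC$ is idempotent complete, then $(\CC^G)^{G^\vee}\cong\CC$, see \cite[Theorem 4.2]{El}. His proof rests on a property which holds for any finite group \cite[Lemmas 3.8 and 3.9]{El}. The forgetful functor $\Phi$ has an adjoint $\Psi$ which is both left and right, and the compositions
\begin{equation}
\label{eq_two}
\Id\to\Psi\Phi\to\Id,\qquad \Id\to\Phi\Psi\to\Id
\end{equation}
are non-zero scalars. As a consequence, each of the two categories is the category of modules over a monad on the other one, and this monad is separable in the sense of Balmer~\cite{Ba}.

This property makes no reference to a group. Carqueville and Runkel \cite{CR}, following \cite{FFRS}, took it as the definition of an equivalence relation, called \emph{orbifold equivalence}. The basic problem is to describe its classes. It has been studied mainly for categories of matrix factorizations. There the simple singularities were classified by Carqueville, Ros Camacho and Runkel \cite{CRR}, who found by explicit computation equivalences that do not come from groups; see also \cite{CQ} for Dynkin quivers.

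We study the problem for derived categories of smooth projective varieties. Derived equivalences and finite \'etale covers give orbifold equivalences. If $K_X$ or $-K_X$ is ample, then $\D^b(X)$ determines $X$ and has only standard autoequivalences, by Bondal and Orlov~\cite{BO}. A Fano variety has no \'etale covers either. So one might expect the classes of such varieties to be very small. It turns out that they are very large, and that they can be described exactly.

\begin{theorem}
\label{th_main}
Let $X$ be a smooth projective variety over $\C$ and let $n\ge 1$.
\begin{enumerate}
\item $X$ is orbifold equivalent to $\PP^n$ if and only if $\dim X=n$, the class $-K_X$ is nef and big, and $X$ can be defined over $\Qb$.
\item $X$ is orbifold equivalent to the Fermat hypersurface of degree $n+3$ in $\PP^{n+1}$ if and only if $\dim X=n$, the class $K_X$ is nef and big, and $X$ can be defined over $\Qb$.
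\end{enumerate}
\end{theorem}

Thus orbifold equivalence forgets the Hodge numbers, the degree and the fundamental group. On the other hand, it singles out the minimal models among varieties of general type and, as in Belyi's theorem \cite{Be}, it sees the field of definition. In terms of descent we obtain the following.

\begin{corollary}
\label{cor_main}
Let $X$ and $Y$ belong to the same one of the two classes in Theorem~\ref{th_main}, and let $a,b\in\C^*$. Then there are Fourier--Mukai functors $\Phi\colon\D^b(X)\to\D^b(Y)$ and $\Psi\colon\D^b(Y)\to\D^b(X)$, adjoint on both sides, such that the compositions \eqref{eq_two} equal $a$ and~$b$. They induce equivalences with categories of modules over monads
$$\D^b(X)\cong\D^b(Y)^{\Phi\Psi},\qquad \D^b(Y)\cong\D^b(X)^{\Psi\Phi}.$$
\end{corollary}

The functor $\Phi$ has the form $q_*p^*$ for a correspondence $X\xleftarrow{p}\Gamma\xra{q}Y$ equipped with an isomorphism $\theta\colon p^*\omega_X\to q^*\omega_Y$. In other words, $\Gamma$ is a complete cycle in a certain $\mathbb G_m$-bundle over $X\times Y$. Voisin's $K$-correspondences \cite{Vo}, for which $p$ and $q$ have the same ramification divisor, are a special case. We allow different ramification divisors. Then correspondences are easy to find, and the whole difficulty is to make the scalars \eqref{eq_two} non-zero. These scalars are integrals of Hodge cohomology classes over $\Gamma$. We show that they do not always vanish using a version for singular varieties of the next result.

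\begin{theorem}[see Theorem \ref{th_periods} below]
\label{th_periods_intro}
Let $T$ be a smooth open subset of a projective variety $J$ over $\Qb$, with $\dim J=n+c+1$ and $\dim(J\setminus T)\le c$. Let $\eta\in H^n(T,\Omega^n_T)$ be a class such that $d\eta\ne0$ in $H^n(T,\Omega^{n+1}_T)$. Then $\eta$ has a non-zero integral over some complete $n$-dimensional subvariety of $T$.
\end{theorem}

Integration of cohomology classes over the compact cycles of an open manifold goes back to Andreotti and Norguet \cite{AN}. Our proof is algebraic. The comparison of $K$-theory with cyclic homology due to Corti\~nas, Haesemeyer, Schlichting and Weibel \cite{CHSW} gives a vector bundle on a very singular compactification of $T$, and we take a degeneracy locus of this bundle. The additive part of the $K$-theory of singular varieties and its dependence on the ground field are known from the work of Krishna and Srinivas \cite{KS} and from \cite{CHWW}. Representing $K$-classes by cycles that avoid the singularities is in the spirit of Levine and Weibel~\cite{LW}.

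When $\pm K$ is not ample, our $\mathbb G_m$-bundle has no evident compactification with small boundary. We replace it with an affine modification over a ramified cover of $X$, which does have one. The proof does not give explicit equations for $\Gamma$. We do not classify the varieties outside the two classes of Theorem~\ref{th_main}.

Here is the plan of the paper. Section~\ref{section_orb} contains the definition of orbifold equivalence. In Section~\ref{section_inv} we prove that the conditions of Theorem~\ref{th_main} are necessary. In Section~\ref{section_corr} we compute the scalars \eqref{eq_two} for a correspondence. Section~\ref{section_K} collects what we need about $K$-theory, and Section~\ref{section_periods} is devoted to Theorem~\ref{th_periods_intro}. In Section~\ref{section_main} we construct the correspondences and finish the proof.

\section{Preliminaries on orbifold equivalence}
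\label{section_orb}

The ground field $k$ is $\C$ or $\Qb\subset\C$. Varieties are irreducible, $\D^b(X)$ stands for $\D^b(\coh(X))$, and functors between derived categories are derived. For a smooth projective $X$ of dimension $n$ we write $\int_X\colon H^n(X,\omega_X)\to k$ for the trace map and $\xi_X$ for the class with $\int_X\xi_X=1$.

Smooth projective varieties form a $2$-category. Its $1$-morphisms from $X$ to $Y$ are the kernels $P\in\D^b(X\times Y)$, composition is convolution, and the identity of $X$ is $\O_{\Delta_X}$. In this $2$-category any kernel $P$ has a left and a right adjoint,
\begin{equation}
\label{eq_adj}
P_L=P^\vee\otimes\omega_Y[\dim Y],\qquad P_R=P^\vee\otimes\omega_X[\dim X],
\end{equation}
which induce the adjoints of the Fourier--Mukai functor $\Phi_P$. We refer to \cite{CW} and \cite{AL} for details.

\begin{definition}
\label{def_orb}
A \emph{Frobenius pair} between $X$ and $Y$ consists of kernels $P\in\D^b(X\times Y)$ and $Q\in\D^b(Y\times X)$ together with two adjunctions, which make $Q$ a right and a left adjoint of $P$. Composing the unit of one adjunction with the counit of the other, we get morphisms
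$$\O_{\Delta_X}\to Q\circ P\to\O_{\Delta_X},\qquad \O_{\Delta_Y}\to P\circ Q\to\O_{\Delta_Y}.$$
They are scalars $d_X,d_Y\in k$, called the \emph{quantum dimensions} of the pair. The varieties $X$ and $Y$ are \emph{orbifold equivalent} if there is a Frobenius pair with $d_X\ne0$ and $d_Y\ne0$.
\end{definition}

Frobenius pairs can be composed, and then their quantum dimensions multiply. Hence orbifold equivalence is an equivalence relation, compare \cite[Section 2.1]{CRR}.

\begin{example}
Let $X\to Y$ be an \'etale Galois cover with group $G$. Then $\D^b(Y)\cong\D^b(X)^G$ by \cite[Corollary 7.4]{El}. The direct and the inverse image form a Frobenius pair with $d_X=1$ and $d_Y=|G|$.
\end{example}

For a monad $S$ on a category $\CC$ we denote by $\CC^S$ the category of $S$-modules.

\begin{prop}
\label{prop_reversion}
Let $(P,Q)$ be a Frobenius pair with non-zero quantum dimensions, and put $\Phi=\Phi_P$, $\Psi=\Phi_Q$. Then the comparison functors $\D^b(X)\to\D^b(Y)^{\Phi\Psi}$ and $\D^b(Y)\to\D^b(X)^{\Psi\Phi}$ are equivalences.
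\end{prop}
\begin{proof}
Both derived categories are idempotent complete, and both counits $\Psi\Phi\to\Id$ and $\Phi\Psi\to\Id$ have right inverses. So the statement dual to \cite[Proposition 2.8]{El} applies.
\end{proof}

\section{Invariants of orbifold equivalence}
\label{section_inv}

In this section $X$ and $Y$ are orbifold equivalent smooth projective varieties over $\C$, and $(P,Q)$ is a Frobenius pair with non-zero quantum dimensions. The first argument is the one that Kawamata used for derived equivalences in~\cite{Ka}.

\begin{prop}
\label{prop_nefbig}
One has $\dim X=\dim Y$. If $\epsilon=\pm1$ and $\epsilon K_Y$ is nef and big, then $\epsilon K_X$ is nef and big.
\end{prop}
\begin{proof}
By uniqueness of adjoints, $P_L\cong Q\cong P_R$. Since $P^\vee$ is bounded and non-zero, \eqref{eq_adj} shows that $X$ and $Y$ have the same dimension $n$. It also shows that $\FF\otimes\omega_X\cong\FF\otimes\omega_Y$ for every cohomology sheaf $\FF$ of $P^\vee$.

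Let $\Gamma$ be a resolution of an irreducible component of the support of $P$, with projections $p$ to $X$ and $q$ to $Y$. The pull-back of some $\FF$ to $\Gamma$ has rank $r>0$. Taking its determinant, we get $rp^*K_X\sim rq^*K_Y$.

For any $x\in X$ the sheaf $\O_x$ is a direct summand of $\Phi_Q\Phi_P(\O_x)$. Therefore the support of $P$ maps onto $X$, and likewise onto $Y$. A component which maps onto $X$ shows that $\epsilon K_X$ is nef. On a component which maps onto $Y$, the class $\epsilon q^*K_Y$ has Iitaka dimension~$n$. Then so has $\epsilon p^*K_X$. Hence this component maps onto $X$, and $\epsilon K_X$ is big.
\end{proof}

\begin{prop}
\label{prop_field}
If $Y$ can be defined over $\Qb$, then so can $X$.
\end{prop}
\begin{proof}
Fix a model of $Y$ over $\Qb$. The variety $X$, the kernels $P$ and $Q$, and a splitting of $\O_{\Delta_X}$ off $Q\circ P$ are defined over a finitely generated $\Qb$-subalgebra of $\C$. So there is a smooth $\Qb$-variety $B$ and a smooth projective family $(X_b)$ over $B$ which has $X$ as a complex fibre. There are also families of kernels $P_b$ and $Q_b$ between $X_b$ and the constant variety $Y$, such that $\O_{\Delta}$ is a direct summand of $Q_b\circ P_b$ for all $b\in B(\C)$. Shrinking $B$, we assume that $h^1(X_b,T_{X_b})$ is constant.

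Take $b\in B(\C)$ and a tangent vector $v$ at $b$. Let $X_v$ and $Q_v$ be the corresponding deformations over $\C[\varepsilon]$, where $\varepsilon^2=0$. The perfect complex $Q_v\circ P_b$ on $X_b\times X_v$ restricts to $Q_b\circ P_b$ on $X_b\times X_b$. By \cite{HT}, a perfect complex extends to a square-zero thickening if and only if the product of its Atiyah class with the Kodaira--Spencer class vanishes. This condition passes to direct summands. Hence $\O_\Delta$ extends to a perfect complex $\EE$ on $X_b\times X_v$.

The complex $\EE$ is a sheaf, flat over $\C[\varepsilon]$ and supported on the diagonal. So it is an invertible module over $\O_{X_b}[\varepsilon]$. The action of $\O_{X_v}$ on $\EE$ gives a homomorphism of $\C[\varepsilon]$-algebras $\O_{X_v}\to\O_{X_b}[\varepsilon]$ which is the identity modulo $\varepsilon$. Thus the deformation $X_v$ is trivial.

We see that the Kodaira--Spencer map vanishes at every point. By \cite[Theorem 4.6]{Ko}, the family is analytically locally trivial. As $B(\C)$ is connected, all fibres are isomorphic. In particular, $X$ is isomorphic to the fibre over a $\Qb$-point.
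\end{proof}

\section{Frobenius pairs from correspondences}
\label{section_corr}

Let $X$ and $Y$ be smooth projective varieties of dimension $n$. For a morphism $p\colon\Gamma\to X$ of smooth varieties of the same dimension, we denote by $dp\colon p^*\omega_X\to\omega_\Gamma$ the pull-back of top forms.

\begin{definition}
A \emph{canonical correspondence} between $X$ and $Y$ consists of
\begin{itemize}
\item a finite disjoint union $\Gamma$ of smooth projective varieties of dimension $n$;
\item morphisms $p\colon\Gamma\to X$ and $q\colon\Gamma\to Y$, surjective on each component;
\item an isomorphism $\theta\colon p^*\omega_X\to q^*\omega_Y$.
\end{itemize}
We associate with it the rational function $\varphi$ on $\Gamma$ such that $dq\circ\theta=\varphi\cdot dp$.
\end{definition}

\begin{lemma}
\label{lemma_dim}
For a canonical correspondence, the kernel $P=(p,q)_*\O_\Gamma$ is a part of a Frobenius pair with quantum dimensions
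$$d_X=\tr_{\Gamma/X}(\varphi),\qquad d_Y=\tr_{\Gamma/Y}(\varphi^{-1}).$$
Moreover,
\begin{equation}
\label{eq_period}
d_X=\int_\Gamma (dq\circ\theta)(p^*\xi_X).
\end{equation}
\end{lemma}
\begin{proof}
Put $\omega_p=\omega_\Gamma\otimes p^*\omega_X^{-1}$ and $\omega_q=\omega_\Gamma\otimes q^*\omega_Y^{-1}$. The functor $\Phi_P=q_*p^*$ has the right adjoint $p_*(q^*(-)\otimes\omega_q)$ and the left adjoint $p_*(q^*(-)\otimes\omega_p)$. These adjunctions are composed of the adjunctions for $p$ and $q$, so they are defined on the level of kernels. The isomorphism $\tau\colon\omega_q\to\omega_p$ induced by $\theta$ identifies the two adjoint kernels. This gives a Frobenius pair.

We compute $d_X$ on the object $\O_x$ for a general point $x\in X$. We may assume that $p$ is \'etale over $x$ and that $q$ is \'etale over $q(p^{-1}(x))$. On these \'etale loci $dp$ and $dq$ trivialize $\omega_p$ and $\omega_q$, and the adjunctions become the usual ones for a finite \'etale morphism. In these trivializations $\tau$ is the multiplication by $\varphi$.

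The object $p_*q^*q_*p^*\O_x$ is the sum of the sheaves $\O_{p(z')}$ over the pairs $(z,z')$ with $p(z)=x$ and $q(z)=q(z')$. The unit is the sum of the inclusions of the terms with $z=z'$, and the counit is the sum of the projections onto these terms. Hence $d_X=\sum_{p(z)=x}\varphi(z)$. The computation of $d_Y$ is the same, with $\tau^{-1}$ in place of $\tau$.

Finally, consider the composition
$$\omega_X\to p_*p^*\omega_X\xra{dq\circ\theta}p_*\omega_\Gamma\to\omega_X,$$
where the last arrow is the Grothendieck trace. At the generic point it is the multiplication by $\tr_{\Gamma/X}(\varphi)$, so it equals $d_X$ everywhere. Applying it to $\xi_X$, we get~\eqref{eq_period}.
\end{proof}

\begin{lemma}
\label{lemma_combine}
Suppose there is a canonical correspondence with $d_X\ne0$ and another one with $d_Y\ne0$. Then for any $a,b\in k^*$ there is one with $(d_X,d_Y)=(a,b)$.
\end{lemma}
\begin{proof}
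Quantum dimensions add under disjoint unions. Replacing $\theta$ with $t\theta$, where $t\in k^*$, changes $(d_X,d_Y)$ to $(td_X,t^{-1}d_Y)$. Rescale the first correspondence by a general $t$ and take its union with the second. The result has dimensions $(a_0,b_0)$ with $a_0b_0\ne0$. The union of two rescaled copies of it has dimensions $(a_0(t_1+t_2),\,b_0(t_1+t_2)/t_1t_2)$. It remains to note that $t_1+t_2$ and $t_1t_2$ can be any non-zero numbers.
\end{proof}

\section{Preliminaries on $K$-theory and cyclic homology}
\label{section_K}

In this section and the next one $k=\Qb$, and schemes are separated and of finite type over $k$. Since $k$ is algebraic over $\Q$, differential forms, Hochschild homology and cyclic homology are the same over $\Q$ and over $k$. This is the only point where the construction depends on the choice of the field. Our references are \cite{Lo} and \cite{We}.

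For a scheme $Z$ let $\Hc_Z$ be the sheafified Hochschild complex, placed in non-positive degrees. It is a complex of $\O_Z$-modules with quasi-coherent cohomology, it is functorial in $Z$, and $HH_i(Z)=\HH^{-i}(Z,\Hc_Z)$. There are natural $\O_Z$-linear morphisms to K\"ahler forms
$$e_j\colon\Hc_Z\to\Omega^j_Z[j],\qquad a_0\otimes\dots\otimes a_j\mapsto\frac1{j!}\,a_0\,da_1\wedge\dots\wedge da_j.$$
They satisfy $e_{j+1}B=d\,e_j$, where $B$ is the Connes operator. On homology this operator factors through negative cyclic homology:
$$HH_{i-1}(Z)\xra{\wt B}HN_i(Z)\to HH_i(Z).$$
The composition of $\wt B$ with the map to periodic cyclic homology $HN_i(Z)\to HP_i(Z)$ is zero. For smooth $Z$ the morphisms $e_j$ induce natural quasi-isomorphisms
\begin{equation}
\label{eq_HKR}
\begin{gathered}
\Hc_Z\simeq\bigoplus_j\Omega_Z^j[j],\\
HN(Z)\simeq\prod_jR\Gamma(Z,\Omega_Z^{\ge j})[2j],\qquad
HP(Z)\simeq\prod_jR\Gamma(Z,\Omega_Z^{\bullet})[2j].
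\end{gathered}
\end{equation}

Let $\ch\colon K(Z)\to HN(Z)$ be the Chern character on the non-connective $K$-theory spectrum, and let $K^{\inf}(Z)$ be its homotopy fibre.

\begin{theorem}[{\cite[Theorem 4.6]{CHSW}}]
\label{th_CHSW}
The presheaf of spectra $K^{\inf}$ satisfies cdh-descent. In particular, $K^{\inf}(Z)\simeq\operatorname{holim}K^{\inf}(Z_\bullet)$ for any cdh-hypercover $Z_\bullet\to Z$.
\end{theorem}

On a smooth projective variety the de Rham differential acts by zero on Hodge cohomology. On a singular one it need not, and the next lemma says that the classes obtained from Hochschild homology in this way are algebraic.

\begin{lemma}
\label{lemma_grass}
Let $J$ be a projective variety, $b\in HH_{-1}(J)$ and $c\ge0$. Then there is a morphism $f\colon J\to G$ to a product of Grassmannians such that the class
$$d\,e_c(b)\in H^{c+1}(J,\Omega_J^{c+1})$$
lies in $f^*H^{c+1}(G,\Omega_G^{c+1})$.
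\end{lemma}
\begin{proof}
First we show that $\wt Bb=\ch(x)$ for some $x\in K_0(J)$. The obstruction is the image of $\wt Bb$ under the boundary map $HN_0(J)\to K^{\inf}_{-1}(J)$. By resolution of singularities, there is a cdh-hypercover $J_\bullet\to J$ with smooth projective terms. By Theorem~\ref{th_CHSW} and \eqref{eq_HKR}, the boundary map factors through
$$\pi_0\operatorname{holim}HN(J_\bullet)=\prod_j\HH^{2j}(J_\bullet,\Omega^{\ge j}).$$
The Hodge to de Rham spectral sequence of $J_\bullet$ degenerates by \cite[\S 8.1]{De}. So this group embeds into $\prod_j\HH^{2j}(J_\bullet,\Omega^\bullet)=\pi_0\operatorname{holim}HP(J_\bullet)$. But $\wt Bb$ vanishes already in $HP_0(J)$. Hence the obstruction is zero.

As $J$ is projective, $x$ is a difference of classes of vector bundles. Any vector bundle on $J$ is the product of a globally generated bundle and the inverse of a very ample line bundle. Therefore $x=f^*y$, where $f\colon J\to G$ is a morphism to a product of Grassmannians and $y\in K_0(G)$. Let $y'\in HH_0(G)$ be the image of $\ch(y)$. Then $d\,e_c(b)=e_{c+1}(Bb)=f^*e_{c+1}(y')$.
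\end{proof}

\section{Integrals over complete subvarieties}
\label{section_periods}

We denote by $\omega^\bullet_Z$ the dualizing complex of a variety $Z$. For smooth $Z$ it is $\omega_Z[\dim Z]$.

\begin{theorem}
\label{th_periods}
Let $n,c\ge 0$. Let $J$ be a projective variety over $\Qb$ of dimension $n+c+1$, and let $T\subset J$ be an open subset with $\dim(J\setminus T)\le c$. Let $\nu\colon\wt T\to T$ be a projective birational morphism with $\wt T$ smooth, and let $\pi\colon T\to S$ be a morphism to a smooth variety. Suppose $\eta\in H^n(\wt T,\Omega^n_{\wt T})$ is a class such that the composition
\begin{equation}
\label{eq_hyp}
\pi^*\Omega^c_S\to R\nu_*\Omega^c_{\wt T}\xra{\wedge d\eta}R\nu_*\omega_{\wt T}[n]\to\omega_T^\bullet[-c-1]
\end{equation}
is non-zero in the derived category of $T$. Then there is a smooth projective variety $\Gamma$ of dimension $n$ and a morphism $\Gamma\to\wt T$ such that $\int_\Gamma\eta\ne0$.
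\end{theorem}

For $\wt T=T=S$ the hypothesis just says that $d\eta\ne0$. This case is Theorem~\ref{th_periods_intro}.

\begin{proof}
Extend $\nu$ to a morphism $\nu\colon W\to J$, where $W$ is a smooth projective variety and $D=W\setminus\wt T=\nu^{-1}(J\setminus T)$ is a reduced divisor. Choose $r\ge1$ such that $\eta$ lifts to $H^n(W,\Omega^n_W((r-1)D))$, and fix such a lift. Then $d\eta$ is defined in $H^n(W,\Omega^{n+1}_W(rD))$.

\emph{Step 1: we make $J$ more singular along the boundary.} Let $I$ be the ideal of $J\setminus T$. Choose a very ample line bundle $H$ such that $I^{r+1}\otimes H$ is globally generated. Since $\dim(J\setminus T)\le c$, there are sections $s_0,\dots,s_c$ of $H^2$ without common zeros on $J\setminus T$. Together with $H^0(J,I^{r+1}\otimes H^2)$ they define a finite morphism from $J$ onto a projective variety $J'$. The sections of $I^{r+1}\otimes H^2$ vanish on $J\setminus T$, and they separate points and tangent vectors of $T$. So $T$ is the preimage of an open subset of $J'$ and maps isomorphically onto it.

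Near a point of $J'\setminus T$ where, say, $s_0\ne0$, the affine coordinates on $J'$ are the $c$ functions $s_i/s_0$ and some functions from $I^{r+1}$. Hence every $(c+1)$-form on $J'$ is locally a sum of terms with a factor $dg$, where $g\in I^{r+1}$. The pull-back of such a form to $W$ vanishes to order at least $r$ along $D$.

We replace $J$ with $J'$ and again denote by $I$ the ideal of $J\setminus T$. Now $\nu^*$ maps $\Omega_J^{c+1}$ to $\Omega^{c+1}_W(-rD)$, so we have a linear functional
$$\lambda\colon H^{c+1}(J,\Omega^{c+1}_J)\to k,\qquad\lambda(\alpha)=\int_W\nu^*\alpha\wedge\eta.$$

\emph{Step 2: there is $b\in HH_{-1}(J)$ with $\lambda(d\,e_c(b))\ne0$.} Since $S$ is smooth, $\Omega^c_S[c]$ is a direct summand of $\Hc_S$ by \eqref{eq_HKR}. This gives a morphism $\iota\colon\pi^*\Omega_S^c[c]\to\Hc_T$ such that $e_c\iota$ is the pull-back of forms. Put $\Hc'=\tau_{\ge-l}\Hc_J$ for some $l>\dim J$. Then $\HH^1(J,\Hc')=HH_{-1}(J)$, and $e_c$ factors through $\Hc'$.

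Let $\GG$ be a coherent sheaf on $J$ extending $\pi^*\Omega^c_S$. The complex $\Hc'$ is bounded and has quasi-coherent cohomology, so Deligne's formula \cite[Appendix]{Ha} gives
$$\varinjlim_m\Hom_J(I^m\GG[c],\Hc')=\Hom_T(\pi^*\Omega_S^c[c],\Hc'|_T).$$
Hence $\iota$ extends to a morphism $\iota\colon I^m\GG[c]\to\Hc'$ for some $m$. After increasing $m$, the morphism of sheaves $e_c\iota\colon I^m\GG\to\Omega_J^c$ takes values in $I^{r+1}\Omega^c_J$. Composing it with $\nu^*$, we get
$$\psi\colon I^m\GG\to R\nu_*\Omega^c_W(-(r+1)D).$$
Consider the composition
$$I^m\GG\xra{\psi}R\nu_*\Omega^c_W(-(r+1)D)\xra{\wedge d\eta}R\nu_*\omega_W[n]\to\omega_J^\bullet[-c-1].$$
It is non-zero, because its restriction to $T$ is \eqref{eq_hyp}. By Grothendieck duality on $J$, there is a class $z\in H^{c+1}(J,I^m\GG)$ with $\int_W\psi(z)\wedge d\eta\ne0$.

Put $b=\iota(z)\in HH_{-1}(J)$. Then $\nu^*d\,e_c(b)=d\psi(z)$ in $H^{c+1}(W,\Omega_W^{c+1}(-rD))$. The product $\psi(z)\wedge\eta$ defines a class in $H^{n+c+1}(W,\Omega_W^{n+c})$, and $d$ vanishes on this group. By the Leibniz rule,
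$$\lambda(d\,e_c(b))=\int_Wd\psi(z)\wedge\eta=\pm\int_W\psi(z)\wedge d\eta\ne0.$$

\emph{Step 3: we pass to a cycle.} By Lemma~\ref{lemma_grass}, there is a morphism $f\colon J\to G$ to a product of Grassmannians such that $\lambda\circ f^*$ is non-zero on $H^{c+1}(G,\Omega^{c+1}_G)$. This space is spanned by the classes of Schubert varieties. So $\lambda(f^*[\Sigma])\ne0$ for some Schubert variety $\Sigma$ of codimension $c+1$.

Replace $\Sigma$ with a general translate; this does not change its class. By Kleiman's theorem \cite{Kl}, we may assume the following. First, $\Sigma$ does not meet $f(J\setminus T)$, since this set has dimension at most $c$. Second, $Z=(f\nu)^{-1}(\Sigma)$ is empty or has pure dimension $n$, and $f\nu$ is transversal to the smooth locus of $\Sigma$ on a dense open subset of $Z$. In particular, $Z$ is a closed subset of $W$ contained in $\wt T$.

The class $[\Sigma]$ comes from the fundamental class in $H^{c+1}_\Sigma(G,\Omega_G^{c+1})$; see \cite{ChR} for cycle classes in Hodge cohomology with supports. Its pull-back lies in
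$$H_Z^{c+1}(W,\Omega_W^{c+1}(-rD))=H_Z^{c+1}(\wt T,\Omega_{\wt T}^{c+1}).$$
An element of this group is determined by its restrictions to the generic points of $Z$. So, by transversality, the pull-back is the fundamental class of $Z$. Let $\Gamma_i$ be projective resolutions of the components of $Z$. The projection formula gives
$$0\ne\lambda(f^*[\Sigma])=\pm\sum_i\int_{\Gamma_i}\eta,$$
and one of the $\Gamma_i$ is as required.
\end{proof}

\section{Weak Fano varieties and minimal models}
\label{section_main}

We begin with a lemma which replaces a nef and big divisor with an ample one, at a cost that is small compared to the ramification.

\begin{lemma}
\label{lemma_cover}
Let $H$ be a nef and big divisor on a smooth projective variety $X$ of dimension~$n$. There exist a smooth projective variety $S$, a generically finite surjective morphism $\rho\colon S\to X$ and an effective divisor $F$ on $S$ such that
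\begin{enumerate}
\item $m\rho^*H-F$ is ample for all $m\gg0$;
\item the image of $\rho^*\xi_X$ in $H^n(S,\rho^*\omega_X((n+1)F))$ is non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By Kodaira's lemma, $aH-F_0$ is ample for some $a>0$ and some effective $F_0$. Let $\beta\colon X_1\to X$ be a log resolution of $F_0$ obtained by blow-ups, and let $F'$ be an effective exceptional divisor such that $-F'$ is $\beta$-ample. For $b\gg0$ put $F_1=b\beta^*F_0+F'$. Then $ab\beta^*H-F_1$ is ample, and $F_1=\sum c_iD_i$ has simple normal crossing support.

Choose an integer $e\ge1$ with $e-1\ge(n+1)c_i$ for all $i$. By Kawamata's covering lemma \cite[Proposition 4.1.12]{La}, there is a finite cover $\kappa\colon S\to X_1$ with $S$ smooth and $\kappa^*D_i=eD_i'$, where the divisors $D_i'$ are reduced. Put $\rho=\beta\kappa$ and $F=\sum c_iD_i'$. The divisor $e(m\rho^*H-F)=\kappa^*(em\beta^*H-F_1)$ is ample for $m\ge ab$, since $H$ is nef. This proves~(1).

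The ramification divisor of $\rho$ is at least $(e-1)\sum D_i'\ge(n+1)F$. So $d\rho\colon\rho^*\omega_X\to\omega_S$ factors through $\rho^*\omega_X((n+1)F)$. As $\int_Sd\rho(\rho^*\xi_X)=\deg\rho\ne0$, we get~(2).
\end{proof}

\begin{theorem}
\label{th_exist}
Let $X$ and $Y$ be smooth projective varieties over $\Qb$ of dimension $n\ge1$. Suppose that $\epsilon K_X$ and $\epsilon K_Y$ are nef and big for the same $\epsilon=\pm1$. Then there is a canonical correspondence between $X$ and $Y$ with $d_X\ne0$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lemma_cover} to $H=\epsilon K_X$. By the base point free theorem \cite[Theorem 3.3]{KM}, we can choose $N=\epsilon m$ with $m\gg0$ such that $\omega_X^N$ and $\omega_Y^N$ are globally generated. Consider the following line bundles on $S$:
$$M=\rho^*\omega_X,\qquad L=M^N,\qquad A=L(-F).$$
Here $L$ is globally generated and $A$ is ample. Let $u\colon A\to L$ be the inclusion, and put $\xi=\rho^*\xi_X\in H^n(S,M)$. Choose sections
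$$g_0,\dots,g_n\in H^0(S,L),\qquad G_0,\dots,G_n\in H^0(Y,\omega_Y^N)$$
such that neither family has a common zero. Pull-backs of line bundles from $S$ will be denoted by the same letters. For a smooth variety $Z$ with a morphism to $S$ we put $\omega_{Z/S}=\omega_Z\otimes\omega_S^{-1}$.

\emph{Step 1: the variety of isomorphisms.} Let $U\to S\times Y$ be the $\mathbb G_m$-bundle of triples $(s,y,\theta)$, where $\theta\colon M_s\to\omega_{Y,y}$ is an isomorphism. The tautological isomorphism followed by the pull-back of forms from $Y$ is a morphism $\vartheta\colon M\to\Omega^n_U$. Put
$$\eta_U=\vartheta(\xi)\in H^n(U,\Omega^n_U).$$
The differential of $\vartheta$ along the fibres of $U\to S$ is a morphism
$$\sigma\colon M\to\Omega^{n+1}_{U/S}=\omega_{U/S}.$$
It is an isomorphism. Indeed, let $y_1,\dots,y_n$ be local coordinates on $Y$. Then $\vartheta$ sends a local generator of $M$ on $S$ to $t\,dy_1\wedge\dots\wedge dy_n$, where $t$ is a coordinate on the fibres of $U\to S\times Y$. So $\sigma$ sends this generator to $dt\wedge dy_1\wedge\dots\wedge dy_n$. By construction, the image of $d\eta_U$ in $H^n(U,\omega_{U/S})$ is $\sigma(\xi)$.

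Let $V$ be the total space of $L^{\oplus(n+1)}$ and let $V^\circ\subset V$ be the complement of the zero section. Consider the morphism
$$\gamma\colon U\to V^\circ,\qquad(s,y,\theta)\mapsto\bigl(\theta^{-N}G_0(y),\dots,\theta^{-N}G_n(y)\bigr).$$
It is a morphism of $\mathbb G_m$-bundles, of degree $|N|$ on the fibres, over the morphism $S\times Y\to S\times\PP^n$ given by the $G_i$. Since $\omega_Y^N$ is big, $\gamma$ is projective, surjective and generically finite.

\emph{Step 2: a modification with small boundary.} Let $E$ be the total space of $A^{\oplus(n+1)}$. Define a birational morphism over $S$ by
$$\mu\colon E\to V,\qquad(h_0,\dots,h_n)\mapsto(g_0+uh_0,\dots,g_n+uh_n),$$
and put $E^\circ=\mu^{-1}(V^\circ)$. Over $F$ the morphism $\mu$ takes the non-zero value $(g_0,\dots,g_n)$, and over $S\setminus F$ it is an isomorphism. Hence $E\setminus E^\circ\cong S\setminus F$ has dimension $n$.

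Let $R=\bigoplus_{j\ge0}H^0(S,A^j)$. As $A$ is ample, $E$ is the complement of the vertex $\PP^n$ in the projective cone
$$\overline E=\Proj R[x_0,\dots,x_n],\qquad\deg x_i=1.$$
Let $J$ be the normalization of $\overline E$ in the field $k(U)$, which is a finite extension of $k(V)=k(E)$. Let $T\subset J$ be the preimage of $E^\circ$, with the projection $\pi\colon T\to S$. Then
$$\dim J=2n+1,\qquad\dim(J\setminus T)=n.$$
Let $\wt T$ be a projective resolution of the component of $U\times_{V^\circ}E^\circ$ that dominates $E^\circ$. Its morphism $\wt\gamma$ to $E^\circ$ factors through a projective birational morphism $\nu\colon\wt T\to T$. We get a commutative diagram
$$\xymatrix{
T\ar[rd] & \wt T\ar[l]_{\nu}\ar[r]^{\wt\mu}\ar[d]^{\wt\gamma} & U\ar[d]^{\gamma}\\
& E^\circ\ar[r]^{\mu} & V^\circ.
}$$
Put $\eta=\wt\mu^*\eta_U$.

\emph{Step 3: the hypothesis of Theorem~\ref{th_periods} holds for $c=n$.} The wedge product with a top form from $S$ depends only on the relative part of $d\eta$. So, up to sign, the morphism \eqref{eq_hyp} is the image of the class
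$$\zeta=(d\wt\mu\circ\sigma)(\xi)\in H^n(\wt T,\omega_{\wt T/S})$$
under the trace map to $\HH^{-n-1}(T,\omega_T^\bullet\otimes\omega_S^{-1})$. To see that this image is non-zero, we multiply it by the Jacobian of $\gamma$ and take the trace further down to $E^\circ$.

Put $\NN=M\otimes L^{n+1}$. One has
$$\omega_{V/S}\otimes\NN=M,\qquad\omega_{E/S}\otimes\NN=M((n+1)F),$$
and under these identifications $d\mu$ is the multiplication by $u^{n+1}$. The Jacobian $\sigma^{-1}\circ d\gamma\colon L^{-n-1}\to M$ is a section $\delta\in H^0(U,\NN)$. Its pull-back to $\wt T$ descends to $T$, because $T$ is normal. Traces are transitive and $\O_T$-linear. Therefore it suffices to prove that the class
$$\tr_{\wt\gamma}(\delta\zeta)\in H^n(E^\circ,\omega_{E/S}\otimes\NN)$$
is non-zero.

By the definition of $\delta$, the morphism $\delta\sigma\colon M\to\omega_{U/S}\otimes\NN$ is $d\gamma$ twisted by $\NN$. Since $\gamma\wt\mu=\mu\wt\gamma$, we have $\delta\zeta=(d\wt\gamma\circ d\mu)(\xi)$. The pull-back of top forms along $\wt\gamma$ followed by the trace is the multiplication by $\deg\wt\gamma$. Thus
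$$\tr_{\wt\gamma}(\delta\zeta)=\deg\wt\gamma\cdot u^{n+1}\xi\in H^n(E^\circ,M((n+1)F)).$$
The class $u^{n+1}\xi$ is non-zero on $S$ by Lemma~\ref{lemma_cover}(2). It stays non-zero on $E$, because $E\to S$ has a section. Finally, $E$ is smooth and $E\setminus E^\circ$ has codimension $n+1$. So the local cohomology of a line bundle along $E\setminus E^\circ$ vanishes in degree $n$, and the restriction to $E^\circ$ is injective on $H^n$. This proves that \eqref{eq_hyp} is non-zero.

\emph{Step 4: the correspondence.} By Theorem~\ref{th_periods}, there is a smooth projective variety $\Gamma$ of dimension $n$ and a morphism $\Gamma\to\wt T$ with $\int_\Gamma\eta\ne0$. The composition $\Gamma\to U$ gives morphisms $p\colon\Gamma\to S\to X$ and $q\colon\Gamma\to Y$, and an isomorphism $\theta\colon p^*\omega_X\to q^*\omega_Y$. By the definition of $\eta$,
$$\int_\Gamma(dq\circ\theta)(p^*\xi_X)=\int_\Gamma\eta\ne0.$$
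In particular, $dq\ne0$ and $p^*\xi_X\ne0$. The first implies that $q$ is surjective. The second implies that $p$ is surjective, since $H^n$ vanishes on subvarieties of smaller dimension. So $(\Gamma,p,q,\theta)$ is a canonical correspondence, and $d_X\ne0$ by \eqref{eq_period}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main} and Corollary \ref{cor_main}]
The space $\PP^n$ has ample anticanonical class, the Fermat hypersurface of degree $n+3$ has ample canonical class, and both are defined over $\Qb$. So the conditions of the theorem are necessary by Propositions~\ref{prop_nefbig} and~\ref{prop_field}.

Conversely, let $X$ and $Y$ both satisfy the conditions in (1), or both satisfy those in (2). Apply Theorem~\ref{th_exist} to their models over $\Qb$, and then apply it with the roles of $X$ and $Y$ exchanged. After extending scalars to $\C$, we have a canonical correspondence with $d_X\ne0$ and another one with $d_Y\ne0$. By Lemmas~\ref{lemma_dim} and~\ref{lemma_combine}, there is a Frobenius pair between $X$ and $Y$ with any prescribed non-zero quantum dimensions. This proves the theorem. The corollary now follows from Proposition~\ref{prop_reversion}.
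\end{proof}

\begin{example}
Let $X$ and $Y$ be curves of genus at least $2$ over $\Qb$. Then $p$ and $q$ are finite and flat, so $\Phi$ and $\Psi$ are induced by exact functors between $\coh(X)$ and $\coh(Y)$. By Lemma~\ref{lemma_combine} we may take $(d_X,d_Y)=(1,2)$. These abelian categories are then related by the same identities as for an \'etale double cover $X\to Y$, whatever the genera and the Jacobians of the two curves are.
\end{example}

\begin{example}
A smooth cubic surface is orbifold equivalent to $\PP^2$ if and only if it can be defined over $\Qb$. All minimal surfaces of general type over $\Qb$ are orbifold equivalent to one another, but none of them is orbifold equivalent to its own blow-up at a point.
\end{example}

\begin{remark}
Bigness cannot be dropped from Theorem~\ref{th_exist}. If $\omega_X$ and $\omega_Y$ are trivial, then $\theta$ is constant on each component of $\Gamma$, and \eqref{eq_period} measures the action of an algebraic cycle on holomorphic $n$-forms. For two non-isogenous elliptic curves this action is zero.
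\end{remark}

\end{document}
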